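\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{aprop}{Proposition A}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem*{notation}{Notation}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fix}{\operatorname{Fix}}

\title{Irreducible curves meeting the Hermitian curve\\ only in rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beelen, Datta, Montanucci and Niemann asked whether an absolutely irreducible plane curve of degree $d$ can meet the Hermitian curve over $\F_{q^2}$ in $d(q+1)$ rational points. For each of infinitely many $d$, we show that the answer is negative for infinitely many $q$. This follows from a characterization of such curves as monomial curves.
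\end{abstract}

\section{Introduction}

The intersections of a Hermitian variety with hypersurfaces of low degree determine the weights of its evaluation codes. For the Hermitian surface, the largest intersections come from unions of planes. This was conjectured by S\o rensen and proved in \cite{BDH}. The Hermitian curve behaves differently.

Let $q=p^h$ be a power of a prime $p$, and let $H_q$ be the curve
\[
Z_0^{q+1}+Z_1^{q+1}+Z_2^{q+1}=0
\]
over $\F_{q^2}$. Another irreducible plane curve of degree $d$ meets $H_q$ in at most $d(q+1)$ points. We call it \emph{totally secant} if it is absolutely irreducible, is defined over $\F_{q^2}$, and meets $H_q$ in $d(q+1)$ distinct $\F_{q^2}$-points. The question whether such curves exist is raised in \cite[Question 1.1]{BDMN}, where it is answered affirmatively in many cases, including the following.

\begin{theorem}[Beelen--Datta--Montanucci--Niemann]
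A totally secant curve of degree $d$ exists if $3\le q\le d\le q^2-q+1$, if $d=\lfloor (q+1)/2\rfloor$ and $q>13$, if $d=3\le q$, and if $p\nmid d(d-1)$ and $q$ is sufficiently large in terms of $d$.
\end{theorem}

In the range $d\le q^2-q+1$, the only negative cases we know from the literature are $(q,d)=(2,2),(3,2),(2,3)$, found by computer in \cite{BDMN}. One might therefore expect an affirmative answer for each fixed $d$ once $q$ is large. Our main result is that this fails.

\begin{theorem}\label{main}
Let $K\ge6$ be an integer with $K\equiv2\pmod4$. Let $p\equiv3\pmod4$ be a prime, sufficiently large in terms of $K$, and put $d=Kp$. There is an integer $N$ such that no totally secant curve of degree $d$ exists for $q=p^h$ whenever $h\equiv1\pmod N$ and $h\ge7$.
\end{theorem}

We call a curve \emph{monomial} if a change of coordinates over $\F_{q^2}$ preserving $H_q$ brings it to the form
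\begin{equation}\label{monomial}
Z_1^d=\alpha Z_0^aZ_2^{d-a}\qquad(\alpha\in\F_{q^2}^*,\ 0<a<d,\ \gcd(a,d)=1).
\end{equation}
The examples of small degree in \cite{BDMN} are those with $a=1$. Theorem~\ref{main} rests on the following converse.

\begin{theorem}\label{classification}
Let $d\ge650$ and $q=p^h\ge4d^6$. Assume that either
\begin{enumerate}
\item[\rm(i)] $p>d^2$; or
\item[\rm(ii)] $d=Kp$ with $K\ge5$, the prime $p$ is sufficiently large in terms of $K$, and $h\equiv1$ modulo a suitable even integer $N=N(K,p)$.
\end{enumerate}
Then every totally secant curve of degree $d$ is monomial. Such a curve exists if and only if some trinomial $z^d+Bz^a+A$, with $A,B\in\F_q^*$, $0<a<d$ and $\gcd(a,d)=1$, has $d$ distinct roots in $\F_q$.
\end{theorem}

Case (i) covers all prime $q\ge4d^6$. In the Appendix we show that, for large $d$ and much larger odd $q$, the answer can be negative only if $p\mid d$, $d\equiv2\pmod 4$ and $q\equiv3\pmod4$, as in Theorem~\ref{main}. We do not decide all pairs satisfying these three conditions, and we say nothing new about the range $q<4d^6$.

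\begin{notation}
\begin{itemize}
\item $k$ is the algebraic closure of $\F_p$. Points are $k$-points unless stated otherwise.
\item For $P,T\in\PP^2$ we put $P\cdot T=\sum P_iT_i$, and we regard $T$ also as the line $\{Z\mid Z\cdot T=0\}$. Thus $P\in H_q$ means $P\cdot P^q=0$.
\item A branch of a plane curve is a point of its normalization. The contact of a line with a branch is their intersection multiplicity.
\item For an automorphism $\gamma\ne1$ of a curve, $\Fix(\gamma)$ is the number of its fixed points, counted with multiplicity.
\end{itemize}
\end{notation}

\section{An incidence correspondence}

The following setup is in force through the proof of Proposition~\ref{descent}.

\begin{setup}
Let $d\ge650$ and $q\ge4d^6$, and let $C$ be a totally secant curve of degree $d$. Let $x:X\to C$ be its normalization, of genus $g\le(d-1)(d-2)/2$. Let $y:X'\to C'$ be obtained from it by raising all coefficients to the $q$-th power. The $q$-th power maps $\Phi:X\to X'$ and $\Phi':X'\to X$ satisfy $y(\Phi s)=x(s)^q$ and $x(\Phi't)=y(t)^q$. We denote by $\Gamma$ the divisor of
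\[
f(s,t)=x(s)\cdot y(t)
\]
on $X\times X'$.
\end{setup}

The divisor $\Gamma$ has degree $d$ over each factor and contains no fibre. It is stable under $\varphi(s,t)=(\Phi't,\Phi s)$, which is the Frobenius endomorphism of the Weil restriction of $X$ to $\F_q$.

\begin{lemma}\label{split}
The divisor $\Gamma$ is the sum of the graphs $\Gamma_1,\dots,\Gamma_d$ of distinct isomorphisms $\sigma_i:X'\to X$, and $\sigma_i\Phi\sigma_i=\Phi'$ for all $i$. Moreover:
\begin{enumerate}
\item[\rm(i)] If $(s,\Phi s)\in\Gamma$, then this point lies on only one $\Gamma_i$, and $x(s)$ is a nonsingular point of $C$.
\item[\rm(ii)] The intersection of two or more of the $\Gamma_i$ is never a single point.
\end{enumerate}
\end{lemma}

\begin{proof}
The pullback of $\Gamma$ by $s\mapsto(s,\Phi s)$ is the divisor cut on $X$ by $H_q$. By B\'ezout's theorem it is reduced and lies over nonsingular rational points of $C$. Hence $\Gamma$ meets the graph of $\Phi$ in $d(q+1)$ points, each fixed by $\varphi$ and of multiplicity one on $\Gamma$.

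A component through such a point is $\varphi$-stable, so it has the same degree $c$ over both factors. Its self-intersection is at most $2c^2$ by the Castelnuovo--Severi inequality. By adjunction its geometric genus is at most $1+c^2+2c(g-1)$. Suppose there are $r$ such components. Their genera add up to at most $d^2+2dg\le d^3$, so the Weil bound gives
\[
d(q+1)\le r(q+1)+2d^3\sqrt q<(r+1)(q+1).
\]
Thus $r=d$, and $c=1$ for each of them.

The identity $\sigma_i\Phi\sigma_i=\Phi'$ says that $\Gamma_i$ is $\varphi$-stable, and (i) has been shown. A single point as in (ii) would be fixed by $\varphi$, contrary to (i).
\end{proof}

Put $\tau_{ij}=\sigma_i\sigma_j^{-1}$, and let $G\subset\operatorname{Aut}(X)$ be the group generated by the $\tau_{ij}$. Let $I(s,t)$ be the number of $i$ with $\sigma_it=s$. It is the multiplicity of $\Gamma$ at $(s,t)$. It is also the contact of the line $y(t)$ with the branch $s$, and of the line $x(s)$ with the branch $t$.

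Write $a(s)$ and $b(t)$ for the multiplicities of these branches. The line $y(t)$ is tangent to $s$ exactly when $I(s,t)>a(s)$, and symmetrically.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[\rm(i)] The $d(d-1)$ automorphisms $\tau_{ij}$ $(i\ne j)$ are distinct, and so are the $\sigma_i^{-1}\sigma_j$ $(i\ne j)$.
\item[\rm(ii)] $\sum_{i\ne j}\Fix(\tau_{ij})=d(2d+2g-2)$.
\item[\rm(iii)] If $x(s)$ is a singular point of $C$, then the stabilizer $G_s$ has at least $d$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For general $s$, the line joining $x(s)$ and $x(\tau_{ij}s)$ is $y(\sigma_j^{-1}s)$. Since $y$ is birational, $\tau_{ij}$ determines $j$, and then $i$. The second assertion is symmetric.

(ii) We have $\Gamma\cdot\Gamma_j=2d$, $\Gamma_j^2=2-2g$ and $\Gamma_i\cdot\Gamma_j=\Fix(\tau_{ij})$ for $i\neq j$.

(iii) If $a(s)\ge2$, put $s'=s$. Otherwise let $s'$ be another branch at $x(s)$. For each $j$, the line $y(\sigma_j^{-1}s)$ yields an index $i\ne j$ with $\tau_{ij}s=s'$. By (i), these are $d$ distinct elements of one coset of $G_s$.
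\end{proof}

Let $(s,t)\in\Gamma$ and $n=I(s,t)$. Take local parameters $u$ at $s$ and $v$ at $t$. Choose dual coordinates with $x(s)=(1:0:0)$ and $y(t)=(0:0:1)$. Writing $x=(1:x_1:x_2)$ and $y=(y_0:y_1:1)$, we have
\begin{equation}\label{local}
f=y_0(v)+x_1(u)y_1(v)+x_2(u),\qquad \operatorname{ord}y_0=\operatorname{ord}x_2=n .
\end{equation}
Here $a(s)=\min(n,\operatorname{ord}x_1)$ and $b(t)=\min(n,\operatorname{ord}y_1)$. Since $f$ has multiplicity $n$, we obtain the following.

\begin{lemma}\label{leading}
We have $a(s),b(t)\le n\le a(s)+b(t)$. If $n=a(s)$ or $n=b(t)$, then the leading form of $f$ is $cu^n+c'v^n$ with $cc'\ne0$.
\end{lemma}

\section{Rational curves}

In this section $g=0$, and $p$ is arbitrary. The $\sigma_i$ are M\"obius transformations. By Lemma~\ref{split}~(ii), any two of the $\Gamma_i$ meet transversally in two points.

\begin{lemma}\label{tangent}
If $I(s,t)\ge2$, then $y(t)$ is tangent to $s$ and $x(s)$ is tangent to $t$.
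\end{lemma}

\begin{proof}
By symmetry it suffices to exclude $n=I(s,t)=a(s)\ge2$. Take $u,v$ to be affine coordinates on $\PP^1$, and suppose $\Gamma_1,\dots,\Gamma_n$ pass through $(s,t)$. Write $1/\sigma_i(v)=\rho_i/v+\mu_i$. Up to a unit,
\[
f=\prod_{i=1}^n(v-\rho_iu-\mu_iuv).
\]
The $\rho_i$ are distinct. By Lemma~\ref{leading} they are the $n$-th roots of one nonzero constant, so $p\nmid n$.

Since $\operatorname{ord}x_1\ge n$, the part of degree $n+1$ in (\ref{local}) involves only $v^{n+1}$, $u^nv$ and $u^{n+1}$. Put $v=\rho_iu$ and compare the coefficients of $u^{n+1}$. This shows that $n\rho_i^n\mu_i$ is a linear combination of $\rho_i^{n+1}$, $\rho_i$ and $1$, with coefficients independent of $i$. Hence $\mu_i=c_1\rho_i+c_2$, and
\[
1/\sigma_i(v)=\rho_i(1/v+c_1)+c_2 .
\]
So $\sigma_1,\dots,\sigma_n$ form a coset of a cyclic group of order $n$. This contradicts Lemma~\ref{basic}~(i).
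\end{proof}

\begin{lemma}\label{cusp}
If $C$ has a branch of multiplicity at least $2$, then $C$ is monomial.
\end{lemma}

\begin{proof}
Let $P$ be the centre of the branch, $T$ its tangent line, and $n\ge3$ their contact. By Lemma~\ref{tangent}, the line $P$ meets $C'$ only at the point $T$. There $C'$ has $d/n$ branches, each having contact $n$ with $P$. Consequently every branch of $C$ at $P$ has contact $n$ with $T$.

(Step 1) \emph{The line $T$ meets $C$ only at $P$.} This is clear if $n=d$. It follows from Lemma~\ref{tangent} if some branch of $C'$ at $T$ has multiplicity at least $2$. Otherwise, let $t\ne t'$ be two branches of multiplicity one at $T$. Use $v=y_1$ from (\ref{local}) as a parameter on both. The two expansions of $y$ then agree modulo $v^3$.

Suppose $T$ meets $C$ away from $P$. Each such branch $s$ has $I(s,t)=I(s,t')=1$. Their number is a positive multiple of $n$, so there are at least two. Write $s=\sigma_it=\sigma_jt'$. Since $s$ is a simple root, the expansions of $\sigma_i$ at $t$ and of $\sigma_j$ at $t'$ agree modulo $v^3$. So the $2$-jet of $\sigma_j^{-1}\sigma_i$ at $t$ does not depend on $s$. A M\"obius transformation is determined by a $2$-jet, which contradicts Lemma~\ref{basic}~(i).

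(Step 2) Now $C$ has $d/n$ branches $s$ at $P$, and $a(s)+b(t)\ge n$ for each of them and each branch $t$ at $T$. Hence
\[
\operatorname{mult}_PC+\operatorname{mult}_TC'\ge d .
\]
Put $P_2=T^q$ and $T_2=P^q$. By conjugation, $\operatorname{mult}_{P_2}C=\operatorname{mult}_TC'$, and $T_2$ meets $C$ only at $P_2$, in $d/n$ branches of contact $n$. If $P_2=P$, then $P\cdot P^q=(T\cdot P)^q=0$, contrary to Lemma~\ref{split}~(i). So $P$ and $P_2$ span a line $L$.

By B\'ezout's theorem the inequality above is an equality, and $L$ meets $C$ only at $P$ and $P_2$, without being tangent there. Equality also forces $a(s)=a$ and $b(t)=n-a$ to be constant. Up to scalars, the three independent lines $T,L,T_2$ therefore pull back to
\[
U^n,\qquad U^aV^{n-a},\qquad V^n ,
\]
where $U,V$ are binary forms of degree $d/n$. Since $x$ is birational, $n=d$ and $\gcd(a,d)=1$.

The point $P$ is the only point of multiplicity $a$ on $C$. So $P,T,P_2,T_2$ and $L$ are defined over $\F_{q^2}$. The polar lines of $P$ and $P_2$ with respect to $H_q$ are $T_2$ and $T$. Hence the triangle $T,L,T_2$ is self-polar. Taking it as the coordinate triangle and rescaling gives (\ref{monomial}).
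\end{proof}

The next proof uses the lifting of plane curves to space curves and the minimal polynomial argument of Ellenberg, Solymosi and Zahl \cite{ESZ}.

\begin{proposition}\label{rational}
If $g=0$, then $C$ is monomial.
\end{proposition}

\begin{proof}
By Lemma~\ref{cusp}, it suffices to derive a contradiction when all branches of $C$, and hence of $C'$, have multiplicity one. In that case $I(s,t)\le2$ everywhere, so $\Gamma$ has exactly $d(d-1)$ singular points, all nodes.

Define maps into the variety of flags by
\[
\Lambda(s)=(x(s),\text{ tangent of }C\text{ at }s),\qquad
\Lambda'(t)=(\text{tangent of }C'\text{ at }t,\ y(t)).
\]
Their bidegrees are $(d,2d-2)$ and $(2d-2,d)$. By Lemma~\ref{tangent}, the nodes of $\Gamma$ are exactly the pairs with $\Lambda(s)=\Lambda'(t)$.

(Step 1) For a common flag $z$, let $r_z$ and $r'_z$ be the numbers of its preimages in $X$ and $X'$. Conjugation permutes the common flags and interchanges $r$ and $r'$. So
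\[
d(d-1)=\sum r_zr'_z\le\sum r_z^2 .
\]
Two tangent branches have intersection number at least $2$. The genus formula therefore gives $\sum r_z(r_z-1)\le(d-1)(d-2)/2$. It follows that
\begin{equation}\label{many}
\sum r'_z=\sum r_z\ge d^2/2 .
\end{equation}

(Step 2) At a node, take $x_1=u$ and $y_1=v$ in (\ref{local}). Then $x_2=cu^2+\cdots$ and $y_0=c'v^2+\cdots$ with $1-4cc'\ne0$. In the coordinates $(x_1,y_1,x_2)$ on flags, the tangent vectors of $\Lambda$ and $\Lambda'$ are $(1,-2c,0)$ and $(-2c',1,0)$. They span the contact plane, that is, the plane spanned by moving the point along the line and turning the line about the point.

(Step 3) Choose general affine coordinates $\xi,\eta$ on $\PP^2$, and describe a flag by $(\xi,\eta,\pi)$, where $\pi$ is the slope of its line. This chart contains all common flags. The contact planes are spanned by
\[
D_1=\partial_\xi+\pi\partial_\eta,\qquad D_2=\partial_\pi .
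\]
Put $D=\lfloor\sqrt{18d}\rfloor$. A polynomial of degree at most $D$ pulls back under $\Lambda$ or $\Lambda'$ to a binary form of degree $D(3d-2)$. Since $d\ge650$, this degree is less than $d^2/2$. By (\ref{many}), such a polynomial vanishes on both curves as soon as it vanishes at all common flags.

As $\binom{D+3}3>3dD+1$, some nonzero polynomial $F$ of degree at most $D$ vanishes on $\Lambda$. Give $\xi,\pi,\eta$ the weights $1,1,2$, and take such an $F$ of least weighted degree. It vanishes on $\Lambda'$ too. By Step 2, $D_1F$ and $D_2F$ vanish at all common flags, hence on $\Lambda$. They have degree at most $D$ and smaller weighted degree, so they are zero. Since $[D_2,D_1]=\partial_\eta$, all partial derivatives of $F$ are zero. Thus $F$ is a $p$-th power, and its $p$-th root contradicts minimality.
\end{proof}

\section{Curves of positive genus}

\begin{lemma}\label{large}
If $g>0$, then $g\ge2$ and
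\[
\Delta:=\frac{2g-2}{|G|}<\frac2{d-1}.
\]
Moreover $X\to X/G$ is wildly ramified, and $p\le d^2$.
\end{lemma}

\begin{proof}
If $g=1$, then $C$ is singular, while point stabilizers in $\operatorname{Aut}(X)$ have order at most $24$. This contradicts Lemma~\ref{basic}~(iii).

So $g\ge2$ and $G$ is finite. Lemma~\ref{basic} and the Hurwitz formula give
\[
d(2d+2g-2)\le\sum_{1\ne\gamma\in G}\Fix(\gamma)\le2g-2+2|G|,
\]
which implies the bound on $\Delta$. For a tame covering, Hurwitz's argument gives $\Delta\ge1/42$. So the covering is wild, and $G$ has an element of order $p$. This forces $p\le2g+1\le d^2$.
\end{proof}

For the rest of this section, $g\ge2$ and $d=Kp$ with $K\ge5$, and $p$ is large in terms of $K$. The word \emph{bounded} and the symbol $O$ refer to constants depending only on $K$. Note that $g=O(p^2)$ and $\Delta<1/(2p)$.

Fix a wildly ramified point $P\in X$, with orbit $\Omega$ and lower ramification groups $G_i$. Write $G_P=Q\rtimes E$, where $Q=G_1$ and $E$ is cyclic. Put
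\[
m=|E|,\qquad e=|G_P|,\qquad w=\sum_{i\ge1}(|G_i|-1).
\]
The breaks, that is, the integers $n\ge1$ with $G_n\ne G_{n+1}$, are congruent modulo $p$. If $|G_n/G_{n+1}|=p$, then $m\mid n(p-1)$. For both facts see \cite[IV, \S2]{Se}.

In the Hurwitz formula for $\Delta$, the orbit $\Omega$ contributes $1+(w-1)/e$. Any other wild orbit contributes more than $1$, and a tame short orbit contributes at least $1/2$. Hence $X/G=\PP^1$, and one of the following holds.
\begin{enumerate}
\item[$(\alpha)$] $\Delta\ge(w-1)/e$, that is, $2g-2\ge|\Omega|(w-1)$.
\item[$(\beta)$] There is at most one other short orbit, and it is tame. Let $e'$ be its ramification index, with $e'=1$ if it is absent. Then
\[
\Delta=\frac{w-1}e-\frac1{e'},\qquad\text{that is,}\qquad
(2g-2)e'=|\Omega|\bigl((w-1)e'-e\bigr).
\]
\end{enumerate}

We need two further facts. First, if $v$ is a separable function of degree $n$ on $X$, then $v$ and a general affine coordinate of $C$ generate $k(X)$. Riemann's inequality then gives
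\begin{equation}\label{riemann}
g\le(n-1)(d-1).
\end{equation}
Second, by Henn's theorem (\cite{He}; see also \cite{GK} and \cite[Theorem 11.127]{HKT}), a curve of genus $g\ge2$ in odd characteristic with more than $8g^3$ automorphisms is either hyperelliptic or isomorphic to $H_r$ for a power $r$ of $p$.

The orbit counting below is in the manner of Stichtenoth \cite{St}.

\begin{proposition}\label{wild}
One of the following holds.
\begin{enumerate}
\item[\rm(1)] We are in case $(\beta)$ with $e'\ge2$ and $|Q|=p$. The break $n$ satisfies $n<m$, and $|\Omega|w<6pg$.
\item[\rm(2)] $X$ is isomorphic to $H_p$ over $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(Step 1) Suppose $|Q|=p$. Then $w=n(p-1)=\omega m$ for an integer $\omega\ge1$. As $(w-1)/e\ge1/(2p)$, we are in case $(\beta)$, and
\[
0<p\Delta=\omega-\frac1m-\frac p{e'}<\frac12 .
\]
This is impossible for $e'=1$. So $e'\ge2$ and $\omega<p-1$, that is, $n<m$. Further,
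\[
0<\frac{2g-2}{|\Omega|w}=1-\frac p{\omega e'}-\frac1{n(p-1)} .
\]
Positivity gives $\omega e'\ge p+1$, and $\omega e'\ge p+2$ if $n=1$. In either case the right side is at least $1/(3p)$. This proves (1).

From now on $|Q|\ge p^2$. Put $Y=X/Q$. Then
\begin{equation}\label{hurQ}
2g=2|Q|\,g(Y)+(w-|Q|+1)+R,
\end{equation}
where $R$ is the degree of the different away from $P$. Here $w\ge|Q|-1$, and each further branch point contributes at least $|Q|$ to $R$.

(Step 2) \emph{We have $g(Y)=0$ and $R=0$.} For $|Q|\ge p^3$ this follows from (\ref{hurQ}). Let $|Q|=p^2$. Denote the breaks, possibly equal, by $n$ and $n+\kappa p$, and put $\nu=n+\kappa$. Then
\begin{equation}\label{wformula}
w=\nu p^2-\kappa p-n .
\end{equation}
By (\ref{hurQ}), the numbers $\nu$ and $g(Y)$ are bounded, and so is the number of branch points. The group $Q$ is elementary abelian, since a cyclic group would have $\nu\ge pn$.

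We have $\nu/m-O(1/p)\le(w-1)/e<\nu/m$. In case $(\beta)$ it follows that $\nu/m>1/e'$, whence $\nu/m-1/e'\ge1/(2m^2)$. In both cases, therefore, $\Delta\ge1/(2m^2)-O(1/p)$. So $m$ exceeds any prescribed constant when $p$ is large.

The group $E$ acts faithfully on $Y$ and fixes a point. As $m$ is large, $Y=\PP^1$. We may assume that $P$ lies over $\infty$ and that a generator of $E$ acts by $z\mapsto\zeta z$. Since $E$ permutes the branch points, these lie in $\{0,\infty\}$.

By Artin--Schreier theory, $W=\operatorname{Hom}(Q,\F_p)$ embeds $E$-equivariantly in $\bigoplus_{p\nmid j}kz^j$. The exponents $j$ that occur are bounded, by (\ref{hurQ}). They give distinct eigenvalues $\zeta^j$ on the $2$-dimensional space $W\otimes k$, so at most two occur. Since $Q$ is totally ramified at $P$, the space $W$ injects into the part with $j>0$.

Suppose $R\ne0$. Then the exponents are $n$ and $-n'$ for some $n'>0$, and $\kappa=0$. Since $W$ injects into $kz^n$, its eigenvalues are $\zeta^n$ and $\zeta^{np}$. Therefore $\zeta^{np}=\zeta^{-n'}\ne\zeta^n$. So $m\mid np+n'$ and $W$ is irreducible. Hence $Q$ is totally ramified at a point $P'$ over $0$.

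Now $(w-1)/e>1/(2p)$, so $(\beta)$ holds. Thus $P'\in\Omega$, $G_{P'}=G_P$ and $n'=n$, and (\ref{hurQ}) gives $g=w$. The group $G_P$ acts freely outside $P$ and $P'$, so $|\Omega|=2+ce$ for an integer $c\ge0$. The equation in $(\beta)$ becomes
\[
c\bigl((w-1)e'-e\bigr)=2 .
\]
Since $m=O(p)$, this gives $e'=O(p)$. On the other hand, reducing modulo $p^2$ shows that $p^2$ divides $(n+1)e'+1$ or $(n+1)e'+2$. This is impossible, so $R=0$.

(Step 3) \emph{We have}
\begin{equation}\label{divisibility}
|\Omega|=|Q|+1,\qquad e'w=(|Q|+1)m .
\end{equation}
By Step 2, $Q$ acts freely outside $P$, and $2g-2=w-|Q|-1$. In particular $(\beta)$ holds. If $\Omega=\{P\}$, then $P$ is the only fixed point of $G$. The intersection of all the $\Gamma_i$ is then a single point, contrary to Lemma~\ref{split}~(ii). Hence $|\Omega|>|Q|$.

From $(\beta)$ we get $|\Omega|\le(2g-2)e'$, and also
\[
\frac e{e'}=2g-2+|Q|-\frac{2g-2}{|\Omega|}>2g-2,
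\]
because $|Q||\Omega|>p^4>2g$. So $|\Omega|<e$, and $\Omega$ contains no free orbit of $G_P$. Therefore $\Omega$ consists of $P$ and the fibre over the other fixed point of $E$ on $Y$. Substituting $|\Omega|=|Q|+1$ in $(\beta)$ gives (\ref{divisibility}).

(Step 4) \emph{The case $|Q|=p^2$ does not occur.} Suppose $\kappa\ge1$. Then $m\mid n(p-1)$, so $m=O(p)$. By (\ref{wformula}), $\gcd(w,p^2+1)$ divides $\kappa^2+(\nu+n)^2$, which is bounded. Then (\ref{divisibility}) gives $w=O(p)$, contrary to $w\ge p^2-1$.

Suppose $\kappa=0$. Then $w=n(p^2-1)$, and (\ref{divisibility}) shows that $(p^2-1)/2$ divides $m$. The space $W$ injects into $kz^n$, with eigenvalues $\zeta^n$ and $\zeta^{np}$. As $m>np$, no other exponent occurs, and $\zeta^n\notin\F_p$. So $W$ is an $\F_{p^2}$-line in $kz^n$, and $X$ is a curve $v^{p^2}-v=cz^n$. Its genus is $(n-1)(p^2-1)/2$, and $v$ has degree $n$. This contradicts (\ref{riemann}).

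(Step 5) Let $|Q|\ge p^3$. We have $2g=\sum_{i\ge2}(|G_i|-1)=O(p^2)$. So the first break is $1$, and the next one is $1+\kappa p$ with $\kappa\ge1$. It follows that $|G_2|=p$, that $\kappa$ is bounded, and that
\[
2g=\kappa p(p-1),\qquad w=|Q|-1+\kappa p(p-1).
\]
Thus $\gcd(w,|Q|+1)<\kappa p^2$, and (\ref{divisibility}) gives $m\ge p/\kappa$. Hence
\[
|G|=(|Q|+1)|Q|m>p^7/\kappa>8g^3 .
\]
By (\ref{riemann}), $X$ is not hyperelliptic. Henn's theorem and $g=O(p^2)$ now give (2).
\end{proof}

Coverings of type (1) are rigid; compare \cite{Pr}. We include the short argument.

\begin{corollary}\label{finite}
For fixed $K$ and $p$, the curves $X$ in Proposition~\ref{wild} lie in a finite set $\mathcal X$ of isomorphism classes over $k$, which does not depend on $q$.
\end{corollary}

\begin{proof}
The genus is at most $d^2$, so $|G|$, $e'$, $m$ and $n$ take finitely many values. In case (1), choose a coordinate $j$ on $X/G$ with the tame branch point at $0$ and the wild one at $\infty$. The local extension at $\infty$ has the form
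\[
z^m=j,\qquad v^p-v=\sum_{0<i\le n,\ p\nmid i}c_iz^i .
\]
Since it is Galois, only exponents $i\equiv n\pmod m$ occur. As $n<m$, the sum is $c_nz^n$, and rescaling $j$ makes $c_n=1$.

So $(e',m,n)$ determines both local extensions. If $X_0$ and $X$ have the same triple, the compositum of their function fields over $k(j)$ is unramified over $k(X_0)$, of degree at most $|G|$. The curve $X_0$ has only finitely many unramified coverings of each degree. Each of them has only finitely many subfields containing $k(j)$.
\end{proof}

\section{A characterization of totally secant curves}

Let $d=Kp$ be as in Section 4. Choose an even $N$ such that every $X_0\in\mathcal X$ has a model over $\F_{p^N}$ with two properties:
\begin{itemize}
\item all isomorphisms $X_0^{(p)}\to X_0$ are defined over $\F_{p^N}$;
\item all fixed points of nontrivial automorphisms of $X_0$ are $\F_{p^N}$-rational.
\end{itemize}

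\begin{proposition}\label{descent}
If $h\equiv1\pmod N$, then $g=0$.
\end{proposition}

\begin{proof}
Suppose $g>0$, and identify $X$ over $k$ with one of the chosen models $X_0$.

(Step 1) \emph{Descent to $\F_{p^2}$.} The $q$-th and $p$-th power maps agree on $\F_{p^N}$. Hence $X'=X_0^{(p)}$ and $\sigma_i^{(q)}=\sigma_i^{(p)}$. Let $\Psi:X\to X'$ be the $p$-th power map. By Lemma~\ref{split}, $\sigma_i\sigma_i^{(q)}$ does not depend on $i$. So neither does $\Psi'=\sigma_i\Psi\sigma_i$.

The maps $\Psi'\Psi$ and $\Psi\Psi'$ are the Frobenius endomorphisms of conjugate forms of $X$ and $X'$ over $\F_{p^2}$. In this proof, \emph{rational} refers to these forms. Each $\sigma_i$ is rational, since $\sigma_i\Psi\Psi'=\Psi'\Psi\sigma_i$.

The net defining $x$ is spanned by the divisors $\sum_i\sigma_it$, so it is rational. We choose coordinates making $x$ rational. Then $y$ is rational as well, because $y(t)$ is the line cutting out $\sum_i\sigma_it$. The net defining $y$ is spanned by the divisors $\sum_i\sigma_i^{-1}s$. It is conjugate to the first net, since $\Psi\sigma_i=\sigma_i^{-1}\Psi'$. Hence $C'$ is projectively equivalent to $C^{(p)}$ over $\F_{p^2}$. In particular, $C$ and $C'$ have the same number $M$ of nonsingular rational points.

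The graph of $\Psi$ is transversal to each $\Gamma_i$, and its intersection number with $\Gamma$ is $d(p+1)$. So there are $d(p+1)$ pairs $(i,s)$ with $\sigma_i\Psi s=s$. Each such $s$ is rational, as $\Psi'\Psi=(\sigma_i\Psi)^2$.

Suppose that $s$ occurs for two indices, or that $x(s)$ is singular. Then a nontrivial automorphism fixes $s$; in the second case we use Lemma~\ref{basic}~(iii). By the choice of $N$ we have $\Psi s=\Phi s$, which contradicts Lemma~\ref{split}~(i). Therefore
\[
M\ge d(p+1).
\]

(Step 2) \emph{We have $M\ge(K-1)p^3-O(p^2)$.} For $Z\in\PP^2(\F_{p^2})$, let $\mu(Z)$ be the sum of $a(s)$ over the rational branches $s$ at $Z$. The multiplicities $m_Z$ of $C$ satisfy $\sum m_Z(m_Z-1)\le d^2$. Hence
\[
\sum\mu(Z)\le M+d^2,\qquad\sum\mu(Z)^2\le M+2d^2 .
\]
Let $\mathcal L$ be the set of the $M$ lines given by the nonsingular rational points of $C'$, and put $J=\sum_{T\in\mathcal L}\sum_{Z\in T}\mu(Z)$.

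A line $T=y(t)\in\mathcal L$ meets $C$ only in the rational branches $\sigma_it$. By Lemma~\ref{leading}, $I(s,t)\le a(s)+1$, with equality only if $T$ is the tangent of $s$. Since each branch has one tangent,
\[
J\ge dM-(M+d^2).
\]
The incidence matrix of $\PP^2(\F_{p^2})$ has singular values $p^2+1$, which is simple, and $p$. The usual eigenvalue estimate (see \cite{Ha}) gives
\[
J\le\frac{M(M+d^2)}{p^2}+p\sqrt{M(M+2d^2)} .
\]
Since $d^2/M\le K$, division by $M$ yields
\[
M/p^2\ge d-p\sqrt{1+2d^2/M}-O(1).
\]
As $\sqrt{1+2K}\le K-1$, we first get $M\ge p^3-O(p^2)$. Then $d^2/M=O(1/p)$, and the same inequality proves the claim.

(Step 3) By the Weil bound, Step 2 implies $g\ge p^2$. So we are in case (1) of Proposition~\ref{wild}.

The St\"ohr--Voloch theorem \cite{SV} bounds the number of rational branches of a Frobenius classical plane curve by
\[
\tfrac12\bigl(2g-2+(p^2+2)d\bigr)=\tfrac K2p^3+O(p^2).
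\]
So $C$ and $C'$ are Frobenius nonclassical. In odd characteristic, the general tangent of such a curve has contact a positive power of $p$, and the contact at any branch is at least the general one \cite{SV,HV}. Thus \emph{every branch of $C$ or $C'$ has contact at least $p$ with its tangent.}

(Step 4) The number of pairs $(\tau_{ij},s)$ with $i\ne j$ and $\tau_{ij}s=s$ is
\[
\Sigma=\sum_{(s,t)}I(s,t)\bigl(I(s,t)-1\bigr).
\]
Fixed points of multiplicity greater than one lie in $\Omega$, and their total excess over all of $G\setminus\{1\}$ is $|\Omega|w<6pg$. By Lemma~\ref{basic}~(ii),
\[
\Sigma>2dg-6pg\ge4p^3 .
\]
We finish by showing that $\Sigma=O(p^2)$.

Call a branch \emph{large} if its multiplicity is at least $p/2$. The number of large branches is bounded, by the genus formula. The pairs containing a given large branch contribute at most $d^2$ to $\Sigma$. So it remains to treat the pairs $(s,t)$ with $I(s,t)\ge2$ in which neither branch is large.

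For such a pair, $I(s,t)<p$ by Lemma~\ref{leading}. By Step 3, neither line is tangent, so $I(s,t)=a(s)=:a$. By Lemma~\ref{leading} again, each of the $a(a-1)$ corresponding automorphisms $\tau_{ij}$ acts on the tangent space at $s$ by a nontrivial $a$-th root of unity. At most $p$ elements of $G_s$ act by a given scalar. Hence the pairs of this kind with a given $s$ contribute at most $p(a-1)$ to $\Sigma$.

For the same reason, the sum of their values $I(s,t)$ is at most $p<d$. Every $t$ with $(s,t)\in\Gamma$ has $I(s,t)\ge a\ge2$. So $x(s)$ lies on the line $y(t)$ of some large branch $t$. There are boundedly many such lines, and therefore $\sum a(s)=O(d)$ over all these $s$. Their total contribution is $O(pd)=O(p^2)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{classification}]
We have $g=0$, by Lemma~\ref{large} in case (i) and by Proposition~\ref{descent} in case (ii). By Proposition~\ref{rational}, $C$ is monomial.

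The criterion follows from the computation made for $a=1$ in \cite[\S3]{BDMN}. Since $\gcd(a,d)=1$, the curve (\ref{monomial}) has a bijective birational parametrization $(\lambda u^d:\mu u^a:1)$ with $\lambda,\mu\in\F_{q^2}^*$. Its intersection with $H_q$ is given by
\[
\lambda^{q+1}z^d+\mu^{q+1}z^a+1=0,\qquad z=u^{q+1}.
\]
We have $u\in\F_{q^2}^*$ if and only if $z\in\F_q^*$. So the curve is totally secant exactly when this trinomial has $d$ distinct roots in $\F_q$. Every trinomial in the statement arises in this way up to a scalar, because the norm $\F_{q^2}^*\to\F_q^*$ is surjective.
\end{proof}

The last step is a discriminant argument of the kind used by Swan \cite{Sw}.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $N$ as above. For large $p$ and $h\ge7$ we have $q\ge4d^6$, so Theorem~\ref{classification} applies. Since $h$ is odd, $-1$ is not a square in $\F_q$.

Suppose $z^d+Bz^a+A$ has $d$ distinct roots $z_i\in\F_q$, where $\gcd(a,d)=1$. As $p\mid d$, its derivative is $aBz^{a-1}$. Since $d\equiv2\pmod4$,
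\[
\prod_{i<j}(z_i-z_j)^2=-\prod_iaBz_i^{a-1}=-(aB)^dA^{a-1}.
\]
Both $d$ and $a-1$ are even, so $-1$ is a square in $\F_q$. This is a contradiction.
\end{proof}

\section*{Appendix}

We show that the three arithmetic conditions in Theorem~\ref{main} are necessary in odd characteristic. The method extends that of \cite[\S3]{BDMN}, where $a=1$.

\begin{aprop}
Let $d$ be larger than an absolute constant, and let $q$ be odd and sufficiently large in terms of $d$. A totally secant monomial curve of degree $d$ exists unless $p\mid d$, $d\equiv2\pmod4$ and $q\equiv3\pmod4$.
\end{aprop}

\begin{proof}
Let $\phi$ be Euler's function, and let $r$ be the number of prime divisors of $d$. Among the $\phi(d)$ integers $0<a<d$ prime to $d$, at most $2\phi(d)/3+2^{r+1}$ satisfy $p\mid a(d-a)$. For large $d$ we can therefore choose $a$ prime to $d$ with $1<a<d/2$ and $p\nmid a(d-a)$.

Consider the Galois group of $z^d+Bz^a+A$ over $k(A,B)$, where $A$ and $B$ are indeterminates. It is $2$-transitive, since two distinct roots can be chosen freely and determine $A$ and $B$ rationally. The inertia along $A=0$ is generated by an $a$-cycle. A primitive group containing a cycle of length $a$ with $1<a<d/2$ contains the alternating group, by Marggraf's theorem \cite[Theorem 13.5]{Wi}.

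By \cite[Theorem 2]{Sw}, the discriminant is
\[
(-1)^{d(d-1)/2}A^{a-1}\bigl(d^dA^{d-a}-(-1)^d(d-a)^{d-a}a^aB^d\bigr).
\]
If $p\nmid d$, or if $d$ is odd, this is not a square in $k(A,B)$. Otherwise it equals $(-1)^{d/2}a^dA^{a-1}B^d$, which is a square in $\F_q(A,B)$ outside the excluded case. So the Galois groups over $\F_q(A,B)$ and $k(A,B)$ coincide.

The splitting field is therefore the function field of an absolutely irreducible surface over $\F_q$, whose degree is bounded in terms of $d$. The Lang--Weil estimate provides $A,B\in\F_q^*$ for which the trinomial has $d$ distinct roots in $\F_q$. The computation in Section 5 then gives the curve.
\end{proof}

\end{document}
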